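# A Short Proof of the Stochastic Persistence Theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a continuous time Markov process on a locally compact Polish space $M$, with a closed invariant *extinction set* $M_0$. Benaïm's persistence theorem gives a criterion, involving only the ergodic measures carried by $M_0$, under which the occupation measures accumulate on invariant probabilities of $M\setminus M_0$ and the process is stochastically persistent. We give a short, self-contained proof of this theorem under slightly weaker hypotheses. The proof uses no ergodic theorem, ergodic decomposition, martingale limit theorem or uniform integrability argument.

## 1 Introduction

A basic question in population dynamics is whether interacting species can survive together in a fluctuating environment. For differential equations, Hofbauer [7] approached coexistence through *average Lyapunov functions*, which need only decrease on average near the states where a species is missing. The method was carried over to stochastic models by Benaïm, Hofbauer and Sandholm [2], by Schreiber, Benaïm and Atchadé [11], and by Hening and Nguyen [6]. Benaïm [1, Theorem 4.4] then proved a persistence theorem for general Markov processes.

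Informally, that theorem involves two nonnegative functions. The first, $W$, has a drift $LW$ tending to $-\infty$ at infinity. The second, $V$, is defined away from the extinction set $M_0$, and its drift extends to a continuous function $H$ on the whole space. If the averages of $H$ under the ergodic measures on $M_0$ are uniformly negative, then the process spends most of its time in a compact set disjoint from $M_0$.

The proof in [1] follows a plan from [11], which we keep. One shows that limit points of the occupation measure are invariant and give $H$ a nonnegative mean, and that no invariant probability charging $M_0$ can do so. In [1] this takes:

- a tightness and invariance theorem (Theorem 2.2), based on the strong law for two auxiliary martingales, Birkhoff's theorem and the ergodic decomposition;
- a uniform integrability lemma for $H$ (Lemma 9.4);
- a recurrence argument, again through Birkhoff's theorem and the ergodic decomposition (Lemma 4.6);
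- two arguments by contradiction to obtain the compact set.

Benaïm and Schreiber [3] give a simpler treatment for compact state spaces in discrete time. Földes and Stacy [5] extend the theorem to spaces that are not locally compact, a setting we do not consider. Their proof also goes through the convergence of the time averages of $H$.

Our proof rests on three observations.

1. **One function is enough.** For $a$ large, the drift $G=H+aLW$ of $V+aW$ is bounded above. Hence $\mu\mapsto\mu G$ is upper semicontinuous, and this is the only half of continuity that is needed. Uniform integrability disappears.
2. **A drift that is bounded above has mean zero.** For the stationary process this follows from bounded convergence. It replaces every use of Birkhoff's theorem and of recurrence.
3. **One ergodic measure is enough.** It is obtained by maximizing a strictly convex function, and it replaces the ergodic decomposition.

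Together these give the inequality $\mu G\le-\lambda\,\mu(M_0)$ for all invariant $\mu$, from which the theorem is read off.

The devices themselves are not new. Lyapunov functions for the boundary and for infinity are combined in [6] and in [1, Proposition 4.14] to obtain exponential rates. Nguyen and Nguyen [9] combine them to prove extinction, and note that a bounded ratio between the two drifts suffices there. The second observation is a variant of the folklore fact that coboundaries have mean zero. The third is Bauer's maximum principle, familiar in ergodic optimization [8], and we prove it with the strictly convex series used for Choquet's theorem [10]. Our contribution is to show that, once the two functions are merged, these elementary tools prove the whole persistence theorem. The results of [1] on convergence in total variation are not discussed here.

**Outline.** Section 2 sets up the notation and states two lemmas on invariant probabilities. Section 3 states and proves the theorem. Section 4 gives an example. Section 5 is an appendix with the short proof of one classical lemma. No result of [1] is used in the proof.

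## 2 Notation and hypotheses

Let $(M,d)$ be a locally compact Polish space. We write $C_b(M)$ for the bounded continuous functions and $\mathcal P(M)$ for the Borel probabilities, with the metrizable topology of weak convergence. The integral $\mu f=\int f\,d\mu$ is defined in $[-\infty,\infty)$ whenever $f^+\in L^1(\mu)$. A real function is *proper* if it is continuous and its sublevel sets are compact.

We use two standard facts about weak convergence [12, Section 1.3].

- *Portmanteau theorem.* If $F:M\to\mathbb R$ is upper semicontinuous and bounded above, then $\mu\mapsto\mu F$ is upper semicontinuous on $\mathcal P(M)$.
- *Prokhorov's theorem.* Tight subsets of $\mathcal P(M)$ are relatively compact.

With Markov's inequality, they show that $\{\mu:\mu\varphi\le c\}$ is compact when $\varphi\ge0$ is proper.

We fix a sequence $(f_k)_{k\ge1}$ in $C_b(M)$, with $|f_k|\le1$, that separates probabilities. For instance, take a dense sequence in the unit ball of the continuous functions vanishing at infinity.

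Let $\{(X^x_t)_{t\ge0}:x\in M\}$ be a family of càdlàg Markov processes, adapted to a filtration $(\mathcal F_t)$, with $X_0^x=x$ and semigroup $(P_t)$. Thus, for $f$ bounded and measurable, $P_tf(x)=\mathsf E f(X_t^x)$ and
$$\mathsf E[f(X^x_{t+s})\mid\mathcal F_t]=P_sf(X_t^x).$$
We let $\mathbb P_x$ be the law of $X^x$, and $\mathbb P_\mu=\int\mathbb P_x\,\mu(dx)$. The superscript $x$ is dropped when the initial law is clear. A Borel set $B$ is *invariant* if $P_t\mathbf 1_B=\mathbf 1_B$ for all $t\ge0$.

**Hypothesis 1 (Extinction set).** $M_0\subset M$ is closed and invariant. We put $M_+=M\setminus M_0$.

**Hypothesis 2 (Feller continuity).** For $f\in C_b(M)$, the map $(t,x)\mapsto P_tf(x)$ is continuous.

Let $f:M\to\mathbb R$ be measurable, $g:M\to\mathbb R$ continuous, and $E\in\{M,M_+\}$. We say that $(f,g)$ *satisfies the strong law on $E$* if, for each $x\in E$,
$$\lim_{t\to\infty}\frac1t\Big(f(X_t^x)-f(x)-\int_0^tg(X_s^x)\,ds\Big)=0\quad\text{a.s.}\tag{1}$$
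This property is linear in $(f,g)$. A function $f$ given only on $M_+$ is extended by $0$ on $M_0$.

### 2.1 Occupation measures and invariant probabilities

The *occupation measures* of the process are
$$\Pi_t^x=\frac1t\int_0^t\delta_{X_s^x}\,ds .$$
A probability $\mu$ is *invariant* if $\mu P_t=\mu$ for all $t\ge0$. It is *ergodic* if, in addition, every invariant set has measure $0$ or $1$. We write $\mathcal P_{inv}(S)$ and $\mathcal P_{erg}(S)$ for the invariant and the ergodic probabilities with $\mu(S)=1$.

The first lemma is classical. It is proved in the appendix.

**Lemma 2.1.** *For each $x\in M$, almost surely, all limit points of $\Pi_t^x$ as $t\to\infty$ are invariant.*

**Lemma 2.2.** *Suppose that $(f,g)$ satisfies the strong law on $E$ and that $g$ is bounded above. Then $\mu g=0$ for all $\mu\in\mathcal P_{inv}(E)$.*

**Proof.** Work under $\mathbb P_\mu$, so that every $X_t$ has law $\mu$. The law of $f(X_t)$ does not depend on $t$, so $(f(X_t)-f(X_0))/t\to0$ in probability. By (1), $\Pi_tg\to0$ in probability.

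For $m>0$ put $g_m=\max(g,-m)$. By Fubini's theorem,
$$\mu g=\mathbb E_\mu[\Pi_tg]\;\le\;\mathbb E_\mu[\max(\Pi_tg,-m)]\;\le\;\mathbb E_\mu[\Pi_tg_m]=\mu g_m .$$
The middle term tends to $0$ as $t\to\infty$, by bounded convergence. Thus $\mu g\le0\le\mu g_m$. Finally $\mu g_m\downarrow\mu g$ as $m\to\infty$. $\square$

The next hypothesis controls the process at infinity.

**Hypothesis 3.** There are a measurable $W:M\to\mathbb R_+$, a continuous $LW:M\to\mathbb R$, a proper $\tilde W:M\to\mathbb R_+$ and a constant $C\ge0$ such that

- **(i)** $(W,LW)$ satisfies the strong law on $M$;
- **(ii)** $LW\le C-\tilde W$.

Lemma 2.2, applied to $(W,LW)$, gives
$$\mu(LW)=0\quad\text{and}\quad\mu\tilde W\le C\qquad\text{for all }\mu\in\mathcal P_{inv}(M).\tag{2}$$
The set $\mathcal P_{inv}(M)$ is closed by Hypothesis 2, so it is compact by (2).

## 3 Stochastic persistence and $H$-persistence

**Definition 3.1.** The process is *stochastically persistent* if for every $\varepsilon>0$ there is a compact set $K_\varepsilon\subset M_+$ such that, for all $x\in M_+$,
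$$\liminf_{t\to\infty}\Pi_t^x(K_\varepsilon)\ge1-\varepsilon\quad\text{a.s.}$$

**Hypothesis 4.** There are continuous maps $V:M_+\to\mathbb R_+$ and $H:M\to\mathbb R$ and a constant $A\ge0$ such that

- **(i)** $(V,H)$ satisfies the strong law on $M_+$;
- **(ii)** $H\le A(1+\tilde W)$.

By (2), $\mu H$ is defined for every invariant $\mu$.

**Definition 3.2.** The process is *$H$-persistent* if
$$\Lambda^-(H):=-\sup\{\mu H:\mu\in\mathcal P_{erg}(M_0)\}>0 .$$

**Remark 1.** Hypotheses 1–4 follow from Hypotheses 1–4 of [1]. There it is also assumed that $W$ is proper and that the expressions in parentheses in (1) are martingales. Moreover, 4(ii) is replaced by the requirement that $\tilde W/(1+|H|)$ be proper. This requirement implies 4(ii), because $H$ is bounded on the compact set $\{\tilde W\le1+|H|\}$ and $|H|<\tilde W$ outside it. The theorem below therefore contains [1, Theorem 4.4].

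### 3.1 The persistence theorem

**Theorem 3.3.** *Assume Hypotheses 1–4 and that the process is $H$-persistent. Then:*

- **(i)** *for each $x\in M_+$, almost surely, all limit points of $\Pi_t^x$ as $t\to\infty$ belong to $\mathcal P_{inv}(M_+)$;*
- **(ii)** *the process is stochastically persistent.*

### 3.2 Proof of Theorem 3.3

Fix a real number $\lambda$ with $0<\lambda\le\Lambda^-(H)$, and set
$$U=V+(A+1)W,\qquad G=H+(A+1)LW .$$
Then $U\ge0$, the function $G$ is continuous on $M$, and $(U,G)$ satisfies the strong law on $M_+$. With $b=A+(A+1)C$, Hypotheses 3(ii) and 4(ii) give
$$G\le b-\tilde W\le b.\tag{3}$$

**Lemma 3.4.** *Every $\mu\in\mathcal P_{inv}(M)$ satisfies $\mu G+\lambda\,\mu(M_0)\le0$.*

**Proof.** Put $F=G+\lambda\mathbf 1_{M_0}$. It is bounded above, and it is upper semicontinuous because $M_0$ is closed.

First let $\nu$ be ergodic, so that $\nu(M_0)$ is $0$ or $1$. In the first case $\nu F=\nu G=0$, by Lemma 2.2 applied to $(U,G)$. In the second case $\nu F=\nu H+\lambda\le0$, by (2) and the choice of $\lambda$.

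Now suppose that $\mu F>\delta>0$ for some invariant $\mu$. Consider
$$\Phi(\pi)=\pi F+\delta\sum_{k\ge1}2^{-k}(\pi f_k)^2 .$$
The series is continuous in $\pi$ and takes values in $[0,1]$. It is strictly convex because $(f_k)$ separates probabilities. Being upper semicontinuous, $\Phi$ attains its maximum over the compact set $\mathcal P_{inv}(M)$ at some $\nu$, and
$$\nu F\ge\Phi(\nu)-\delta\ge\mu F-\delta>0 .$$

By strict convexity and maximality, $\nu$ is not a nontrivial mixture of two distinct invariant probabilities. Hence $\nu$ is ergodic. Indeed, an invariant set $B$ with $0<\nu(B)<1$ would make $\nu$ a mixture of $\nu(\cdot\mid B)$ and $\nu(\cdot\mid B^c)$. These two measures are invariant, since $P_t(\mathbf 1_Bf)=\mathbf 1_BP_tf$ for bounded measurable $f$, and likewise for $B^c$. So $\nu$ is ergodic with $\nu F>0$, which we have excluded. $\square$

We now prove the theorem. Let
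$$Q=\{\mu\in\mathcal P_{inv}(M):\mu G\ge0\}.$$
This set is compact, since $\mu\mapsto\mu G$ is upper semicontinuous. By Lemma 3.4, $Q\subset\mathcal P_{inv}(M_+)$.

**(i)** Let $x\in M_+$. Since $U\ge0$, the strong law for $(U,G)$ gives
$$\liminf_{t\to\infty}\Pi_t^xG\ge0\quad\text{a.s.}$$
By upper semicontinuity and Lemma 2.1, almost surely every limit point of $\Pi_t^x$ lies in $Q$. This proves (i).

**(ii)** By (3) and the last display, almost surely $\Pi_t^x$ lies in the compact set $\{\mu:\mu\tilde W\le b+1\}$ for all large $t$. Since its limit points lie in $Q$, it eventually stays in any open set containing $Q$.

The open sets
$$O_n=\{y\in M: d(y,M_0)>1/n,\ \tilde W(y)<n\}$$
increase to $M_+$, and their closures are compact subsets of $M_+$. Given $\varepsilon>0$, the sets $\{\mu:\mu(O_n)>1-\varepsilon\}$ are open in $\mathcal P(M)$, increase with $n$, and cover $Q$. By compactness one of them contains $Q$, and its index $n$ does not depend on $x$. Hence, for each $x\in M_+$, almost surely $\Pi_t^x(O_n)>1-\varepsilon$ for all large $t$. Take $K_\varepsilon=\overline{O_n}$. $\square$

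**Remark 2.** By Lemma 2.2, $Q$ is in fact equal to $\mathcal P_{inv}(M_+)$. That set is therefore compact, and it is nonempty when $M_+$ is. If it has a single element $\Pi$, then $\Pi_t^x$ converges weakly to $\Pi$ almost surely, for each $x\in M_+$. This recovers [1, Corollary 4.5].

## 4 Application to competitive Lotka–Volterra SDEs

The weaker growth condition 4(ii) allows one to use logarithms without truncating them. On $M=\mathbb R^n_+$, with $M_0=\partial\mathbb R_+^n$, consider
$$dx_i=x_i\big(F_i(x)\,dt+\sigma_i\,dB_t^i\big),\qquad F_i(x)=r_i-\sum_jb_{ij}x_j,$$
where $b_{ij}\ge0$, $b_{ii}>0$, and the $B^i$ are independent Brownian motions. Hypotheses 1 and 2 are standard for this system (see [1, Section 3.2]).

Let $N=\sum_ix_i$, choose weights $p_i>0$ with sum $1$, and set
$$W=\log(1+N),\qquad V=W-\sum_ip_i\log x_i\ \ge0 .$$
By Itô's formula, the drifts of $W$ and $V$ satisfy
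$$LW\le C-\beta N,\qquad H=LW-\sum_ip_i\big(F_i-\sigma_i^2/2\big),$$
with $\beta=\min_ib_{ii}/n$ and some $C\geq 0$. The Itô integrals have bounded integrands, so both strong laws hold. Thus Hypotheses 3 and 4 hold with $\tilde W=\beta N$, although $|H|$ is in general of the same order as $\tilde W$.

By (2), Theorem 3.3 gives stochastic persistence as soon as
$$\inf_{\mu\in\mathcal P_{erg}(M_0)}\ \sum_ip_i\,\mu\big(F_i-\sigma_i^2/2\big)>0 .$$
This is the known invasion rate criterion [1, 6].

## 5 Appendix: proof of Lemma 2.1

We use Rajchman's second moment argument for the law of large numbers [4, Section 5.1]. Fix $f=f_k$ and a rational $r>0$, and set
$$\xi_s=f(X_{s+r})-P_rf(X_s),\qquad Z_t=\frac1t\int_0^t\xi_s\,ds .$$
The variable $\xi_s$ is $\mathcal F_{s+r}$-measurable, bounded by $2$, and satisfies $\mathsf E[\xi_s\mid\mathcal F_s]=0$. Hence $\mathsf E[\xi_s\xi_u]=0$ for $|s-u|\ge r$, and $\mathsf E Z_t^2\le8r/t$.

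It follows that $\sum_nZ_{n^2}^2$ has finite mean, so $Z_{n^2}\to0$ almost surely. Since $\xi$ is bounded and $(n+1)^2/n^2\to1$, also $Z_t\to0$ almost surely. Moreover,
$$|\Pi_tf-\Pi_tP_rf-Z_t|=\frac1t\Big|\int_0^t\big(f(X_s)-f(X_{s+r})\big)\,ds\Big|\le\frac{2r}t .$$

So, outside a single null set, $\Pi_tf_k-\Pi_tP_rf_k\to0$ for all $k$ and all rational $r>0$. As $P_rf_k\in C_b(M)$, every limit point $\mu$ satisfies $\mu P_rf_k=\mu f_k$ for these $k$ and $r$. By Hypothesis 2 and dominated convergence, this extends to all $r\ge0$. Since $(f_k)$ separates probabilities, $\mu P_r=\mu$. $\square$
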